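# Compact Lie groups as framed boundaries: the Becker–Schultz conjecture at odd primes, and in types A and B

Claude

*Autonomous unpublished manuscript*

**Abstract.** Becker and Schultz conjectured that a compact connected Lie group of large rank, with its left-invariant framing, is a framed boundary. We prove this at odd primes for all compact connected Lie groups. For groups without factors $F_4,E_6,E_7,E_8$ we list the odd-primary exceptions, and the largest has rank 10. We also prove the conjecture at all primes for every group with a large simple factor of type A or B, whatever its fundamental group.

## 1. Introduction

Let $G$ be a compact connected Lie group of dimension $d>0$. Its left-invariant framing defines a class $[G]\in\pi_d^s$. Becker and Schultz [BS] conjectured that $[G]=0$ once the rank of $G$ is about 10 or more (see also [M3]).

### Previous results

* Atiyah and Smith [AS] proved that the $e$-invariant vanishes in higher rank. Knapp [K] proved that $[G]$ has Adams–Novikov filtration at least $\operatorname{rank}G$.
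* Ossa [O] proved that $72[G]=0$. So only the primes 2 and 3 matter.
* The 3-component vanishes for $SO(2n)$, $Spin(2n)$ and $U(n)$ [BS], and for $SU(n)$ with $n\ge3$ [M1]. It also vanishes for $Sp(n)$ and $SO(2n+1)$ with $n\ge3$, $n\neq5,7,11$ [M2].
* The groups $SO(8n+1)$, $SO(32n+3)$, $Sp(8n)$ and $SU(8n+1)$ bound for $n\geq 1$ [M3]. That paper also records the case $SO(2n)$, $n\ge2$.

Minami [M4] states that $[G]=0$ for $SU(n)$, $SO(n)$, $Spin(n)$ ($n\ge8$), $Sp(n)$ ($n\ge4$), $F_4$, $E_6$, $E_7$ and $E_8$. I have examined the proof in its revised form [M5], and it is not valid. It deduces $t_1=0$ for certain classes $t_j$ from three kinds of relations:

$$t_j=k\,t_{kj}\ \ (p\text{-locally, }p\nmid k),\qquad 2t_0=0,\qquad \sum_{i=1}^{\ell}t_{w_i+j}=\ell\,t_j .$$

Here the $w_i$ are the weights of a representation of $G$ on a circle, so $\sum w_i=0$. All these relations hold for $t_j=j\in\mathbb Z/24$, so they cannot imply $t_1=0$. We use none of [M1]–[M5].

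### New results

A *factor* of $G$ means a simple factor of its Lie algebra.

**Theorem A (odd primes).**

1. If $G$ is not semisimple, or has a factor of classical type other than $A_1$ and $B_2=C_2$, then $[G]$ has 2-power order.
2. Suppose $G$ has no factor $F_4,E_6,E_7,E_8$. Then $[G]$ has a nonzero odd component if and only if $G$ is locally isomorphic to $Sp(2)^j$ with $1\le j\le5$, or to $Sp(1)\times Sp(2)^j$ with $0\le j\le2$. The largest rank that occurs is exactly 10.
3. Among all compact connected Lie groups, only finitely many have a nonzero odd component. Thus $8[G]=0$ with finitely many exceptions.

**Theorem B (all primes).** There is an $n_0$ such that $[G]=0$ whenever $G$ has a factor of one of the following types:

* $A_n$ with $n\ge n_0$;
* $B_n$ with $n\ge4$, $n\ne7$.

Moreover, for each $c$, only finitely many groups whose factors of types C and D have rank at most $c$ fail to bound.

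**Theorem C.** For each $j$, we have $[Sp(n)]=0$ for all sufficiently large $n\not\equiv-1 \pmod{2^j}$.

Theorem C proves part of the statement in [M4]. Theorems A and B go beyond that statement even if it is granted, since they cover $PU(n)$, all quotients $SU(n)/\mu_k$, and arbitrary central products.

I do not prove the whole conjecture. The 2-component remains open in general for groups with large factors of type C or D. The rank bound in A(3) and the number $n_0$ are not made explicit.

### Method

Our method resembles von Bodecker's approach to the $f$-invariant [vB]. He presents a framed manifold as a fibre bundle, fills in the fibres, and reads off the invariant from bundles that are trivialized on the boundary. We do the same, but we keep the $J$-class of the relative tangent bundle instead of its characteristic numbers.

For translation actions of $S^1$ and $S^3$, fillings by disc bundles were studied in [AGP], and they are often not parallelizable. We add two ingredients.

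The first is the use of two-sided actions, as in the theory of biquotients [E]. These have enough parameters to make the $J$-class vanish, using only representations of the adjoint group. The second is an exact binomial formula for twisted framings.

Combining the Adams conjecture with bundles trivialized by representations of $G$ is Ossa's idea [O].

## 2. Filling the fibres

We regard $RO(H)$ as a subring of $R(H)$ by complexification. If $z$ is self-conjugate, its underlying real representation is then $2z$. A product of two quaternionic representations is real.

Let a compact connected group $H$ act freely on a closed connected manifold $X$. Suppose given $\tau\in RO(H)$ and an equivariant stable isomorphism $TX\cong X\times\tau$. Forgetting the action gives a framing, and hence a class $[X]\in\pi^s_*$, defined up to sign.

Put $Y=X/H$, and let $M$ be the mapping cone of $X\to Y$. It is a simply connected finite complex. Each $z\in RO(H)$ gives an associated bundle $z_Y$, canonically trivialized over $X$. If $\dim z=0$, we therefore get a class
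$$z_M\in KO(Y,X)=\widetilde{KO}(M).$$
These constructions commute with exterior powers and Adams operations, and $(zz')_M=z_Y\cdot z'_M$ when $\dim z'=0$. Hence

$$z_Y=0,\quad \dim z'=0\qquad\Longrightarrow\qquad (zz')_M=0. \tag{R}$$

The same holds for complex representations, and for a product of two quaternionic ones.

Fix a prime $p$ and localize at $p$. Write $J(z)$ for the image of $z_M$ in the finite group $J(M)_{(p)}$. The Adams conjecture [Q] says that

$$J(\psi^\ell z)=J(z)\qquad(p\nmid\ell). \tag{A}$$

We use the following groups $H$, each with a class $\rho\in RO(H)$.

* **$H=S^1$.** Let $\xi$ be the standard character, put $y=\xi+\xi^{-1}-2$, and set $\rho=y$. Note that $\psi^2y=y(y+4)$ and $\psi^3y=y(y+3)^2$.
* **$H=Sp(m)$ or $SO(2m)$.** Let $V$ be the standard representation, of complex dimension $2m$. Put $x=V-2m$ and $\rho=-x^2-2mx$.

**Proposition 1.** Put $\mu=\tau-\dim\tau+\rho$. If $H=SO(2m)$, assume that $p$ is odd. If $J(\mu)=0$, then $[X]_{(p)}=0$.

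*Proof.* Let $W$ be $\mathbb C$, $M_m(\mathbb H)$ or $M_{2m}(\mathbb R)$ respectively, with $H$ acting by left multiplication. Let $E$ be the space of self-adjoint matrices, with $H$ acting by conjugation. Then $W-E-\mathfrak h=\rho$. For the circle this is immediate. In the other cases $W=2mV$ and $E+\mathfrak h=V^2$.

The equivariant map $(A,t)\mapsto AA^*-t$ defines a section of the pullback of $E_Y$ to $W_Y\times[-1,1]$. Its zero set is compact, is empty at $t=-1$, and is cut out transversely near $t=1$. Make the section transverse by a perturbation with compact support in the interior. Its zero set is then a compact manifold $X'$ with a map to $Y$. There are stable isomorphisms
$$TX'\oplus E_Y\cong TY\oplus W_Y\oplus\mathbb R,\qquad TY\oplus\mathfrak h_Y\cong\tau_Y .$$
So the stable tangent bundle of $X'$ is the pullback of $\mu_Y$.

For $H=S^1$ or $Sp(m)$, the boundary of $X'$ is $X\times_HH=X$. The canonical trivialization of $\mu_Y$ over $X$ gives it a framing, which we now identify.

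At the point $[q,1]$, the isomorphisms above come from the map
$$T_qX\oplus\mathfrak h\oplus E\to T_qX\oplus W,\qquad (v,\zeta,e)\mapsto(v+\zeta q,\ \zeta+e/2).$$
Shrinking the term $\zeta q$ to zero is a homotopy through isomorphisms. So the boundary framing is the given framing, up to homotopy and a constant linear map.

For $H=SO(2m)$, the boundary is $X\times_HO(2m)$, which is two copies of $X$. Their framings differ by right multiplication by a reflection on $W$. This map has determinant $(-1)^{2m}=1$, so the boundary represents $\pm2[X]$.

Add a collar to $X'$ and map it along the cone lines of $M$. This gives a null-bordism showing that $[X]$, respectively $2[X]$, is killed by the inclusion of the bottom cell into the Thom spectrum $M^{-\mu}$. If $J(\mu)=0$, this Thom spectrum is $p$-locally $\Sigma^\infty M_+$. The bottom cell then splits off, so $[X]_{(p)}=0$. ∎

We also need a fact about $R(Sp(m))=\mathbb Z[e_1,\dots,e_m]$. Here $e_i$ is the $i$-th elementary symmetric function of the classes $\xi_j+\xi_j^{-1}-2$, and $x=e_1$. Let $I$ be the augmentation ideal. On $I/I^2$ the operator $\psi^3-1$ is triangular, with diagonal entries $9^i-1\neq0$. So there is an $e=e(m)\geq 1$ such that, 2-locally,

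$$2^eI\subset(\psi^3-1)I+I^2. \tag{1}$$

## 3. Two-sided actions

Let $\Gamma$ be the adjoint group of a factor of $G$, with universal cover $\tilde\Gamma$. There are natural maps $\tilde\Gamma\to G\xrightarrow{\pi}\Gamma$, and $\Gamma$ acts on $G$ by conjugation. The group $G\rtimes\Gamma$ acts on $G$ by $(c,b)\cdot g=c\,b(g)$. This covers the action
$$\gamma\mapsto a\gamma b^{-1},\qquad a=\pi(c)\,b,$$
on $\Gamma$.

The map $\tilde\Gamma\rtimes\Gamma\to\Gamma\times\Gamma$, $(c,b)\mapsto(a,b)$, is a covering, and its image on $\pi_1$ is the diagonal. So any two homomorphisms $a,b:H\to\Gamma$ that agree on $\pi_1(H)$ define an action of $H$ on $G$.

Any action of $H$ through $G\rtimes\Gamma$ has the following properties.

* The left-invariant framing is equivariant, with $\tau=b^*\mathfrak g$.
* If $h$ has a fixed point, then $a(h)$ and $b(h)$ are conjugate in $\Gamma$.
* If the action is free and $\sigma\in RO(\Gamma)$, then $(a^*\sigma-b^*\sigma)_Y=0$. The isomorphism over $g$ is $\sigma(\pi(g))$.

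**The case $\Gamma=SO(N)$, $N$ odd.** We specify $a,b$ by real representations $V_a,V_b$ of dimension $N$. Up to trivial summands, $\tau=\Lambda^2V_b$. For a free action, $(V_a-V_b)_Y=0$.

**The case $\Gamma=PU(n)$.** We specify $a,b$ by unitary representations $V_a,V_b$ of dimension $n$ with equal determinants. For a free action,

$$\tau-\dim\tau=V_b\bar V_b-n^2,\qquad P_Y=0,\quad\text{where } P=V_a\bar V_a-V_b\bar V_b. \tag{2}$$

**Lemma 2.** Suppose that $V_a-V_b$ is a nonzero integer multiple of $y$ (for $H=S^1$) or of $x$ (for $H=Sp(m)$). Then the action is free in each of the following cases:

* $\Gamma=SO(N)$;
* $G=SU(n)$;
* $\Gamma=PU(n)$ and $\dim V_a^H+\dim V_b^H>n$.

*Proof.* Suppose that $h$ has a fixed point. In the first two cases, $V_a(h)$ and $V_b(h)$ are conjugate. In the third, $V_a(h)$ is conjugate to $\zeta V_b(h)$ for some scalar $\zeta$. The dimensions of the 1-eigenspace and the $\zeta$-eigenspace of $V_a(h)$ then add up to more than $n$, so $\zeta=1$.

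In all cases the character $y$, or $x$, vanishes at $h$. This forces $h=1$. ∎

## 4. A binomial formula for twisted framings

In this section $G=Sp(n)$ or $SO(2n+1)$. In the second case we take $p$ odd. Let $U$ be the standard complex representation of $G$.

Let $G\times G$ act on $G$ by $g\mapsto agb^{-1}$. For a real representation $\sigma$, write $\sigma_a,\sigma_b$ for its two pullbacks to $G\times G$. The matrices $\sigma(g)$ give an equivariant isomorphism $G\times\sigma_b\cong G\times\sigma_a$. Adding this isomorphism or its inverse to the left-invariant framing gives, for every $\sigma\in RO(G)$, an equivariant stable framing
$$\Phi_\sigma:\ TG\cong G\times(\mathfrak g_b+\sigma_b-\sigma_a).$$

Let $\delta\sigma\in\widetilde{KO}(\Sigma G)$ be the pullback of $\sigma-\dim\sigma$ along $\Sigma G\to BG$. The standard change-of-framing formula (see [W], [O]) reads
$$[G,\Phi_\sigma]=\langle w(\sigma),G\rangle .$$
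Here the bracket is evaluation on the fundamental class of the left-invariant framing. The unit $w(\sigma)\in1+\tilde\pi_s^0(G)$ corresponds to the spherical fibration of $\delta\sigma$, up to an inversion that is independent of $\sigma$. In particular $w(\sigma+\sigma')=w(\sigma)w(\sigma')$.

Put $w=w(2U)=1+u$.

**Lemma 3.** $u^{n+1}=0$.

*Proof.* We use an eigenvalue cover, as in [Si]. Choose $n+1$ distinct points $\zeta_i$ on the open upper half of the unit circle. An element of $G$ has at most $n$ eigenvalues there. So the open sets $O_i=\{g:\zeta_i\text{ is not an eigenvalue of }g\}$ cover $G$.

On $O_i$, a branch of the logarithm contracts the map $g\mapsto U(g)$ in the unitary group. Hence $u|_{O_i}=0$ for each $i$, and the product of $n+1$ copies of $u$ vanishes. ∎

We can therefore define $w^t=\sum_{i\le n}\binom ti u^i$ for all $t\in\mathbb Z_{(p)}$. Put $\varphi(t)=\langle w^t,G\rangle$.

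**Proposition 4.** $\varphi(t)=\binom{t+n}{n}[G]_{(p)}$.

*Proof.* For $1\le m\le n$, let the standard subgroup $H=Sp(m)$, respectively $SO(2m)$, act by left translation. Then $U|_H-\dim U=x$. So $x_Y=0$ as a quaternionic, respectively real, class.

For the framing $\Phi_{-2mU}$ we have $\tau-\dim\tau=2mx$, so $\mu=-x^2$. By (R), $\mu_M=0$. Proposition 1 gives $\varphi(-m)=0$.

The difference $\varphi(t)-\binom{t+n}{n}\varphi(0)$ has the form $\sum_{i\le n}\binom ti c_i$. It vanishes at the $n+1$ consecutive integers $-n,\dots,0$. Taking finite differences shows that every $c_i$ is zero. ∎

**Corollary 5.** If $n\ge3$, then $[Sp(n)]_{(3)}=[SO(2n+1)]_{(3)}=0$.

*Proof.* Take $p=3$. The right-invariant framing is $\Phi_{-\mathfrak g}$. So inversion $g\mapsto g^{-1}$ carries $\Phi_\sigma$ to $\Phi_{-\mathfrak g-\sigma}$, up to a constant linear map.

We have $4\mathfrak g=2U^2\pm\psi^2(2U)$, with the plus sign for $Sp(n)$ and the minus sign for $SO(2n+1)$. Products of reduced classes vanish on a suspension, so $\delta(2U^2)=2\dim U\cdot\delta(2U)$. The Adams conjecture now gives
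$$w(\mathfrak g)^4=w^{2\dim U\pm1}=w^{4n+1}.$$
Since $1+\tilde\pi^0_s(G)_{(3)}$ is a finite 3-group, $w(\mathfrak g)=w^{n+1/4}$. Therefore
$$\varphi(t)=\pm\varphi(-n-\tfrac14-t).$$
This holds for integers $t$, and hence for all $t\in\mathbb Z_{(3)}$, because $w$ has 3-power order.

Proposition 4 gives a second symmetry, $\varphi(t)=\pm\varphi(-n-1-t)$. Composing the two yields $\varphi(t)=\pm\varphi(t-\frac34)$. Applying this four times gives $\varphi(0)=\pm\varphi(-3)$, which is zero when $n\ge3$. ∎

**Proof of Theorem C.** By Corollary 5 and Ossa's theorem, it suffices to take $p=2$.

Let $m=2^i$ and $k=2^{e(m)}-1$, and suppose that $n\ge km$. Embed $H=Sp(m)$ in $Sp(n)$ by $k$ copies of $V$, and let it act by left translation.

Then $kx_Y=0$ as a quaternionic class, so $(x^2)_M=0$. Also $\lambda_t(x_Y)^k=1$. Since $k$ is odd, it follows that $\lambda^r(x)_Y=0$ in $K(Y)_{(2)}$ for all $r\geq 1$. These classes generate $I$, so $(I^2)_M=0$ in complex K-theory. Passing to underlying real classes in (1) and using (A), we get $2^{e(m)}J(2x)=0$.

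For the framing $\Phi_{2mU}$ we have $\mu=-m(k+1)\cdot2x-x^2$, so $J(\mu)=0$. Propositions 1 and 4 give
$$\binom{n+2^i}{n}[Sp(n)]_{(2)}=0.$$
The coefficient is odd if the coefficient of $2^i$ in the binary expansion of $n$ is 0. If $n\not\equiv-1\pmod{2^j}$, this holds for some $i<j$. ∎

## 5. Proof of Theorem A(1) and A(2)

By Ossa's theorem we may take $p=3$. We begin with two reductions.

Suppose that $G$ is not semisimple. Then there are a character $\chi$ and a circle subgroup $S$ on which $\chi$ is an isomorphism. The multiplication map $S\times\ker\chi\to G$ is a diffeomorphism. In left-invariant frames its derivative is triangular, with identity blocks on the diagonal. So $[G]=\eta[\ker\chi]$, which vanishes at 3.

Next, let $A$ be a finite central subgroup of order prime to 3. Then $[G]$ is the transfer of the framed bordism class of $G/A\to BA$. Since $BA$ is stably 3-locally a point, $[G]_{(3)}=|A|\,[G/A]_{(3)}$.

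So we may assume that $G=\tilde G/A$, with $\tilde G$ simply connected and $A$ a central 3-group.

### Factors of type B, C or D

The centre of such a factor $\tilde\Gamma$ is a 2-group, so $\tilde\Gamma$ is a direct factor of $G$. Types $B_n$ and $C_n$ with $n\ge3$ follow from Corollary 5 and the second reduction.

In type D, conjugation by a reflection is an automorphism of determinant $-1$ on the Lie algebra. Hence $2[\tilde\Gamma]=0$, which recovers the result of [BS].

### Factors with $\Gamma=PU(n)$, $n\ge3$

We use $H=S^1$. If $y_Y=0$, then $(y^2)_M=0$ by (R). Since $\psi^2y-y=3y+y^2$, relation (A) gives

$$y_Y=0\quad\Longrightarrow\quad J(y^2)=0\ \text{ and }\ 3J(y)=0. \tag{3}$$

**Case 1: $9\mid n$.** Take $V_b=\xi+(n-1)$ and $V_a=V_b+y$. The action is free by Lemma 2. By (2),
$$\mu=ny,\qquad P=2y(n+y).$$
So $y^3=-ny^2$ on $M$, and on $M$ we get
$$(\psi^2-1)y^2=\big((4-n)^2-1\big)y^2=(3-n)(5-n)\,y^2.$$
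Hence $3J(y^2)=0$. Since $3J(y)=-J(y^2)$, we obtain $9J(y)=0$. Thus $J(\mu)=0$.

**Case 2: $A$ projects trivially to the centre of $SU(n)$.** Then $SU(n)$ is a direct factor, and we may take $G=SU(n)$. Use the following actions, which are free by Lemma 2.

| $n \bmod 3$ | $V_b$ | $V_a$ | $\mu$ |
|---|---|---|---|
| 0 | $\xi+(n-1)$ | $V_b+y$ | $ny$ |
| 1 | $n+y$ | $n$ | $(2n+1)y+y^2$ |
| 2 | $n+2y$ | $n+y$ | $(4n+1)y+4y^2$ |

For $n\ge3$ these are all actual representations. The matrix $g\in SU(n)$ itself identifies $(V_b)_Y$ with $(V_a)_Y$. So $y_Y=0$ in $K(Y)$, and hence in $KO(Y)_{(3)}$. In each row the coefficient of $y$ in $\mu$ is divisible by 3, so (3) gives $J(\mu)=0$.

**Case 3: $9\nmid n$, and $A$ projects nontrivially to the centre of $SU(n)$.** Then $3\mid n$. Enlarge $A$ by the part of this centre that has order prime to 3. By the second reduction, this does not affect the vanishing of $[G]_{(3)}$.

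Now $\pi_1G\to\pi_1PU(n)$ is onto, so every cocharacter of $PU(n)$ lifts to $G$. Let $b(z)=\operatorname{diag}(z,1,\dots,1)\in PU(n)$, and let $c:S^1\to G$ lift $b^{-1}$. Conjugation by $b$ fixes the image of $c$, so $(c,b)$ is a homomorphism $S^1\to G\rtimes PU(n)$.

For this action $a$ is trivial and $b$ is injective, so the action is free. The adjoint representation gives $(n-1)y_Y=0$, and $\mu=ny$. Again (3) gives $J(\mu)=0$.

In all three cases Proposition 1 applies. This proves A(1).

### The classification

For A(2), it remains to consider semisimple groups whose factors are $A_1$, $B_2$ and $G_2$. The centre of the universal cover is a 2-group. So $[G]_{(3)}$ is a unit times the product of the classes of the simply connected factors.

Up to sign, $[Sp(1)]_{(3)}=\alpha_1$ and $[Sp(2)]_{(3)}=\beta_1$ [Sm], [W]. Also $[G_2]_{(3)}=0$, because $\pi_{14}^s$ is a 2-group. The list in A(2) now follows from Toda's relations (see [R]):
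$$\alpha_1^2=0,\qquad\alpha_1\beta_1^2\ne0,\qquad\alpha_1\beta_1^3=0,\qquad\beta_1^5\ne0,\qquad\beta_1^6=0. \qquad∎$$

## 6. The prime 2

Let $p=2$, and let $G$ be any compact connected group having the factor in question. We show that $[G]_{(2)}=0$. Together with A(1), this proves the first assertion of Theorem B.

### 6.1. Type B

Let $\Gamma=SO(N)$, with $N$ odd, $N\ge9$ and $N\ne15$. Take $H=S^1$ and
$$V_b=N+\alpha y+\beta\,\psi^2y=N+\gamma y+\beta y^2,\qquad\gamma=\alpha+4\beta,$$
with the following data.

| $N \bmod 8$ | $\alpha$ | $\beta$ | $\gamma$ | $V_a$ |
|---|---|---|---|---|
| 1 | 1 | 0 | 1 | $V_b+2y$ |
| 3 | 3 | 1 | 7 | $V_b-2y$ |
| 5 | 5 | 0 | 5 | $V_b-2y$ |
| 7 | 7 | 1 | 11 | $V_b-2y$ |

These are actual representations when $N\ge6,8,10,16$ respectively. The homomorphisms $a,b$ agree on $\pi_1$, and the action is free by Lemma 2.

We have $2y_Y=0$. Since $\lambda^2(2y)=y^2-4y$, also $(y^2)_Y=0$. By (R), $2y^2=y^3=0$ on $M$. The identity $\psi^3y-y=8y+6y^2+y^3$ then gives $8J(y)=0$.

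Using $\lambda^2y=-2y$ and $\lambda^2(y^2)=-8y^2-4y^3$, we find that on $M$
$$\mu=\big((N-2)\gamma+1\big)y+\Big(N\beta+\binom\gamma2\Big)y^2 .$$
In every row, the first coefficient is divisible by 8 and the second is even. So $J(\mu)=0$.

### 6.2. Type A, with $\Gamma=PU(n)$ and $8\mid n$

Assume that $n\ge128$. The number $1+(n/2)^2$ is $1$ modulo 16, so it has a 2-adic square root $s\equiv1\pmod4$. Choose $c$ with $0<c<64$ and $c\equiv n/2+s\pmod{64}$. Then
$$c\equiv1\pmod 4,\qquad c(n-c)\equiv-1\pmod{128}.$$

Take $H=S^1$, $V_b=c\,\xi+(n-c)$ and $V_a=V_b+y$. Since $n>2c+2$, the action is free by Lemma 2. By (2),
$$\mu=\big(c(n-c)+1\big)y,\qquad P=(c+1)\,y(y-\kappa),\qquad \kappa=-\frac{2n}{c+1}\in8\mathbb Z_{(2)} .$$

As $c+1$ is twice a unit, (R) gives $2y^3=2\kappa y^2$ on $M$. Applying (A) to $2y^2$ and to $2y$, we get
$$2\big((3+\kappa)^4-1\big)J(y^2)=0,\qquad16J(y)+2(6+\kappa)J(y^2)=0 .$$
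Since $(3+\kappa)^4-1\equiv16\pmod{32}$, the first equation says that $32J(y^2)=0$. Multiplying the second by 8 gives $128J(y)=0$. So $J(\mu)=0$.

### 6.3. Type A, with $\Gamma=PU(n)$ and $8\nmid n$

The set $\mathbb Z_2\setminus8\mathbb Z_2$ is compact. So it suffices to prove the following statement.

> For each $\nu\in\mathbb Z_2\setminus8\mathbb Z_2$, we have $[G]_{(2)}=0$ whenever $n$ is sufficiently large and sufficiently close to $\nu$ in $\mathbb Z_2$.

Let $m\in\{1,2,4\}$ be the exact power of 2 dividing $\nu$, and take $H=Sp(m)$. Write $RO\subset R$ for its representation rings tensored with $\mathbb Z_2$, and $IO\subset I$ for their augmentation ideals. Recall that $2R\subset RO$ and $x^2\in RO$.

**Step 1: a solution with 2-adic multiplicities.** Put $\alpha=m/\nu$, which is a unit. For an odd integer $k>0$ and $\beta\in\mathbb Z_2$, consider

$$V_b=\nu+\alpha x+\beta x^2,\qquad V_a=V_b+kx. \tag{4}$$

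Formula (2), with $\nu$ in place of $n$, gives
$$\mu=V_b^2-\nu^2-x^2-2mx=x^2\big(\alpha^2-1+2\nu\beta+2\alpha\beta x+\beta^2x^2\big),$$
$$P=kx(2V_b+kx)=kx\big(2\nu+(2\alpha+k)x+2\beta x^2\big).$$

We choose $\beta$ so that the two quadratic factors have a common root $\kappa=2\nu s$. After division by $2\nu$, the conditions are
$$1+(2\alpha+k)s+4\nu\beta s^2=0,\qquad \frac{\alpha^2-1}{2\nu}+\beta+2\alpha\beta s+2\nu\beta^2s^2=0 .$$
The fraction lies in $\mathbb Z_2$, because $8\mid\alpha^2-1$ and $8\nmid\nu$. Modulo 2 this system has a solution, and its Jacobian in $(s,\beta)$ is the identity. Hensel's lemma gives a solution in $\mathbb Z_2$, with $s$ odd. In particular $\kappa\ne0$.

Put $Q=x^2-\kappa x\in IO$. Then

$$P=Q\cdot k\,(2\alpha+k+2\beta\kappa+2\beta x),\qquad \mu=Q\cdot\big(\beta^2x^2+(2\alpha\beta+\beta^2\kappa)x\big). \tag{5}$$

The first cofactor lies in $RO$ and has odd dimension. The second lies in $IO$.

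Evaluating $P$ and $\mu$ at $x=\kappa$ gives $k^2\kappa^2=4(\nu^2+\kappa^2+2m\kappa)$. So distinct values of $k$ give distinct values of $\kappa$. Fix $k$ such that $\kappa\notin\{-1,\dots,-4m\}$.

**Step 2: a bound on the exponent.** Let $\mathfrak q\subset RO$ be the ideal generated by all $\psi^jQ$ with $j\ge1$. We claim that, for some $r$,

$$2^rIO\subset(\psi^3-1)IO+\mathfrak q\,IO. \tag{6}$$

Put $x_j=\psi^jx$, so that $R[\frac12]=\mathbb Q_2[x_1,\dots,x_m]$. In the quotient of this ring by $\mathfrak q$ we have $x_j^2=\kappa x_j$ for all $j$. The quotient is therefore a finite product of copies of $\mathbb Q_2$.

Each factor of the product is given by evaluation at a multiset of eigenvalues $z=\{z_i^{\pm1}\}\subset\overline{\mathbb Q}_2^\times$ with $x(z^j)\in\{0,\kappa\}$ for all $j$. The powers of $z$ have the same property, and there are only finitely many such multisets. So the $z_i$ are roots of unity.

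If $z\ne1$, replace it by a power of prime order $\ell$. For $0<j<\ell$ we have $x(z^j)\neq0$, so $x(z^j)=\kappa$. These numbers are all the Galois conjugates of the algebraic integer $x(z)$. Hence $\kappa\in\mathbb Z$ and $-4m\le\kappa<0$, contrary to our choice of $k$.

So $z=1$ is the only point, and $\mathfrak q[\frac12]=I[\frac12]$. As $I$ is finitely generated and $2R\subset RO$, there is an $f$ with $2^fI\subset\mathfrak q$. Then $2^{f+1}I^2\subset\mathfrak q\,IO$. Combining this with (1) proves (6), with $r=e+f+1$.

**Step 3: approximation by actual representations.** Choose integers $\alpha',\beta'$ congruent to $\alpha,\beta$ modulo $2^{r+1}$, with $\beta'\ge0$ and $\alpha'\ge4m\beta'$. Let $n\equiv\nu\pmod{2^{r+1}}$, and replace $(\nu,\alpha,\beta)$ by $(n,\alpha',\beta')$ in (4). Then
$$V_b=\beta'V^2+(\alpha'-4m\beta')V+(n-2m\alpha'+4m^2\beta').$$
For large $n$, both $V_b$ and $V_a$ are actual representations, and the action is free by Lemma 2. Its classes $P',\mu'$ satisfy
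$$P'-P\in2^{r+1}RO,\qquad\mu'-\mu\in2^{r+1}IO .$$

Let $\mathcal N$ be the image of $IO$ in $\widetilde{KO}(M)\otimes\mathbb Z_2$. By (2) and (R), every $\psi^jP'$ annihilates $\mathcal N$. Elements of $IO$ act nilpotently on $\mathcal N$, so elements of $RO$ of odd dimension act invertibly. The first formula in (5) therefore gives
$$\mathfrak q\,\mathcal N\subset2^{r+1}\mathcal N .$$

By (6) and (A), it follows that $2^rJ(\mathcal N)\subset2^{r+1}J(\mathcal N)$. Since $J(\mathcal N)$ is a finite 2-group, $2^rJ(\mathcal N)=0$.

The second formula in (5) gives $\mu\in\mathfrak q\,IO$, so $\mu'_M\in2^{r+1}\mathcal N$. Hence $J(\mu')=0$, and Proposition 1 applies. ∎

## 7. The finiteness statements

We use two known results.

* The class $[G]$ has Adams–Novikov filtration at least $\operatorname{rank}G$ [K]. Indeed, it is the iterated circle transfer of $G/T$, and each circle transfer has positive filtration.
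* For every prime $p$ and every $\varepsilon>0$, all elements of $(\pi_d^s)_{(p)}$ of Adams–Novikov filtration at least $\varepsilon d$ vanish once $d$ is large. This is the Hopkins–Smith form of the nilpotence theorem [DHS]; see [Ma, Theorem 3.30].

Consider a family of groups whose simple factors have bounded rank. In such a family the ratio $\dim G/\operatorname{rank}G$ is bounded. The two results above, applied at $p=2$ and $p=3$, together with Ossa's theorem, show that $[G]=0$ once the rank is large. There are only finitely many compact connected Lie groups of each rank. So only finitely many members of the family fail to bound.

By A(1), the groups with a nonzero odd component have factors of rank at most 8. This proves A(3).

By the first assertion of Theorem B, the groups that do not bound have factors of types A and B of bounded rank. If their factors of types C and D also have bounded rank, they form a family of the kind just considered. This proves the second assertion of Theorem B. ∎
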